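\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cc}{{\bf c}}
\newcommand{\Sing}{\Sigma_{\mathrm{sing}}}

\begin{document}

\title[Singular Points of the Characteristic Variety]
{Singular Points of the Characteristic Variety\\ for Isometric Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Han and Khuri: in every
dimension $n\ge5$, the characteristic variety of the determined isometric
embedding system is singular for small generic parameters. The proof uses one
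Schur complement and the inverse function theorem. It needs fewer generic
conditions and gives a local normal form for the variety. The same reduction
yields the exact number of singular points in dimension five.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec-Intro}

Let $g$ be a Riemannian metric near the origin in $\R^n$. The local isometric
embedding problem asks for a map $u$ into $\R^N$ with
$$\partial_iu\cdot\partial_ju=g_{ij}\quad\text{for }1\le i,j\le n.$$
This system is determined when $N=n(n+1)/2$. For analytic metrics it was solved
in that dimension by Janet \cite{Janet} and Cartan \cite{Cartan}. For smooth
metrics, Bryant, Griffiths and Yang \cite{BGY} reduced the linearization to a
first order $n\times n$ system and studied its characteristic variety.
Smoothness of this variety underlies the existence results of \cite{BGY} and of
Nakamura and Maeda \cite{NM} for $n=3$, and the recent work of Long \cite{Long}
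for $n=4$.

Han and Khuri \cite{HK} wrote the principal symbol of the reduced system as
follows. Let $\cc=\{c_i^{kj}\}_{k\ne j}$ be real parameters with
$c_i^{kj}=c_i^{jk}$, where $1\le i,j,k\le n$. For $\xi\in\R^n$, let $B(\xi)$ be
the matrix with entries
$$b_{ij}(\xi)=\sum_{k\ne j}c_i^{kj}\xi_k.$$
The {\it principal symbol} is $P(\xi,\cc)=\diag(\xi)+B(\xi)$, so that
\begin{equation}\label{symbol}
P(\xi,t\cc)=\diag(\xi)+tB(\xi).
\end{equation}
The {\it characteristic variety} and its locus of corank at least two are
\begin{align*}
\Sigma(\cc)&=\{\xi\in\R^n\setminus\{0\}\mid \det P(\xi,\cc)=0\},\\
\Sing(\cc)&=\{\xi\in\R^n\setminus\{0\}\mid \rank P(\xi,\cc)\le n-2\}.
\end{align*}
Both are cones, and we write $\Sing(\cc)\cap\PP^{n-1}$ for the image of the
second in real projective space.

Bryant, Griffiths and Yang identified $\Sing(\cc)$ with the singular part of
$\Sigma(\cc)$. They showed that it is nonempty for $n=6,10,14,\ldots$, and
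conjectured the same for all $n\ge5$. Over the complex numbers this is a
dimension count, since matrices of corank at least two have codimension four;
see for instance \cite[Section 2]{Long}. The difficulty is to find real points.
Han and Khuri found them for small generic parameters. Here a
{\it generic condition} is the nonvanishing of finitely many nonzero homogeneous
polynomials in $\cc$.

\begin{theorem}[Han and Khuri]\label{main}
Let $n\ge5$ and let $\cc$ satisfy a generic condition. Then for all sufficiently
small $t>0$, the variety $\Sigma(t\cc)$ is not smooth, and
$\Sing(t\cc)\cap\PP^{n-1}$ contains an algebraic variety of dimension $n-5$.
For $n=5$ this set consists of exactly $10+\alpha+2\beta+3\gamma$ points, where
$\alpha,\beta,\gamma$ are nonnegative integers with $\alpha+\gamma=10$ and
$\beta\le5$.
\end{theorem}

This is Theorem 1.2 of \cite{HK}, in the precise form given there by Theorems
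4.4 and 4.5. Our purpose is to prove it more simply. The generic conditions are
written out in Theorems \ref{Thm-High} and \ref{Thm-Five}.

The proof in \cite{HK} expands four minors of $P$ in powers of $t$, rescales the
unknowns in two stages, and solves for the vanishing of these minors. A separate
argument, with a second generic condition, then shows that all other minors
vanish. We instead eliminate the invertible block of $P$ at the start. What
remains is a $2\times2$ matrix whose entries at $t=0$ are four independent linear
forms. These entries are therefore local coordinates for small $t$, and in them
$\Sigma(t\cc)$ is a quadratic cone. No minor of $P$ is expanded, and the second
generic condition is not needed.

Several ingredients come from earlier work. The deformation from the diagonal
symbol, the scaling of the small coordinates by $t$, the use of the implicit
function theorem, and the three cases for $n=5$, with their linear, cubic and
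quadratic equations, are due to \cite{HK}. Describing a rank condition by a Schur
complement is classical; see \cite[Chapter II, Section 5]{GG}. The elimination in
Lemma \ref{Lemma-Four} is the one used in an example of Woerdeman
\cite[Section 3]{Woerdeman}, and the same matrix completion problem is studied by
Bernstein, Blekherman and Sinn \cite[Example 3.1]{BBS}. We use no result of
\cite{HK} or \cite{BGY} in the proofs.

Section \ref{Sec-Reduction} contains the reduction of the symbol. In Section
\ref{Sec-High} we prove that the characteristic variety is singular for every
$n\ge5$. Section \ref{Sec-Five} is needed only for the exact count when $n=5$.

\section{Reduction to a Smaller Symbol}\label{Sec-Reduction}

In this section, we remove from $P$ the rows and columns whose diagonal entries
stay away from zero.

Split $\{1,\ldots,n\}$ into two nonempty sets $I$ and $J$, and write
$$\xi=(tx,y),\qquad x\in\R^I,\quad y\in\R^J.$$
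With $B$ evaluated at $(tx,y)$ and divided into blocks accordingly, set
$$W=\diag(y)+tB_{JJ},\qquad
S_I(x,y,t)=\diag(x)+B_{II}-tB_{IJ}W^{-1}B_{JI}.$$
The matrix $S_I=(s_{ij})_{i,j\in I}$ is analytic in $(x,y,t)$ wherever $W$ is
invertible. This includes a neighborhood of each point $(x,y,0)$ at which no
component of $y$ vanishes. At such a point $S_I$ equals
\begin{equation}\label{limit}
M_I(x,y)=\diag(x)+B_{II}(0,y),
\end{equation}
which is linear in $(x,y)$.

\begin{lemma}\label{Lemma-Schur}
If $t\ne0$ and $W$ is invertible, then
$$\dim\ker P\big((tx,y),t\cc\big)=\dim\ker S_I(x,y,t).$$
\end{lemma}

\begin{proof}
By (\ref{symbol}), a vector $(v,w)\in\R^I\times\R^J$ lies in the kernel of $P$ if
and only if
$$t(\diag(x)+B_{II})v+tB_{IJ}w=0,\qquad tB_{JI}v+Ww=0.$$
The second equation determines $w$ from $v$, and the first then reads $tS_Iv=0$.
\end{proof}

\section{The Characteristic Variety in Dimensions $n\ge5$}\label{Sec-High}

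For a pair of distinct indices $i,j$, consider the first generic condition of
\cite{HK}:
\begin{equation}\label{cond-pair}
c_i^{kj}c_j^{li}\ne c_j^{ki}c_i^{lj}
\quad\text{for all distinct }k,l\notin\{i,j\}.
\end{equation}

\begin{theorem}\label{Thm-High}
Let $n\ge5$ and suppose that (\ref{cond-pair}) holds for one pair $i,j$. Then for
all sufficiently small $t>0$, there is a point $\xi(t)\in\Sing(t\cc)$ near which
$\R^n$ has analytic coordinates
$(s_{11},s_{12},s_{21},s_{22},y_5,\ldots,y_n)$ with
\begin{equation}\label{normal}
\begin{split}
\Sigma(t\cc)&=\{s_{11}s_{22}=s_{12}s_{21}\},\\
\Sing(t\cc)&=\{s_{11}=s_{12}=s_{21}=s_{22}=0\}.
\end{split}
\end{equation}
In particular, $\Sigma(t\cc)$ is not a $C^1$ submanifold near $\xi(t)$, and
$\Sing(t\cc)\cap\PP^{n-1}$ contains an algebraic variety of dimension $n-5$.
If $n=5$ and (\ref{cond-pair}) holds for every pair, then
$\Sing(t\cc)\cap\PP^4$ contains at least ten points.
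\end{theorem}

\begin{proof}
We may take the pair to be $I=\{1,2\}$, so that $y=(y_3,\ldots,y_n)$. The
off-diagonal entries of $M_I(x,y)$ are
$$\sum_{k\ge3}c_1^{k2}y_k\quad\text{and}\quad\sum_{k\ge3}c_2^{k1}y_k.$$
By (\ref{cond-pair}) and Cramer's rule, they vanish exactly when $y_3$ and $y_4$
equal certain linear forms in $y_5,\ldots,y_n$, all of whose coefficients are
nonzero. The diagonal entries vanish for exactly one $x$. This has two
consequences. First, the linear map
$$(x,y)\mapsto(M_I(x,y),y_5,\ldots,y_n)$$
from $\R^n$ to $\R^4\times\R^{n-4}$ is injective, and hence invertible. Second,
since $n\ge5$, there is a zero $(\bar x,\bar y)$ of $M_I$ at which no component
of $\bar y$ vanishes.

By the inverse function theorem, the map
\begin{equation}\label{chart}
(x,y,t)\mapsto(S_I(x,y,t),y_5,\ldots,y_n,t)
\end{equation}
is an analytic diffeomorphism from a neighborhood of $(\bar x,\bar y,0)$ onto a
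neighborhood of $(0,\bar y_5,\ldots,\bar y_n,0)$. For each small $t>0$, the
entries of $S_I$ and $y_5,\ldots,y_n$ are thus local coordinates for
$\xi=(tx,y)$. Let $\xi(t)$ be the point with coordinates
$(0,\bar y_5,\ldots,\bar y_n)$. Lemma \ref{Lemma-Schur} gives (\ref{normal}).

The other assertions follow from (\ref{normal}). In this chart $\Sigma(t\cc)$
contains all $n$ coordinate lines through $\xi(t)$ but has no interior point, so
it is not a $C^1$ submanifold. In the affine chart $\xi_n=\bar y_n$ of
$\PP^{n-1}$, the part of $\Sing(t\cc)$ in a small ball about $\xi(t)$ is a
semialgebraic manifold with coordinates $y_5,\ldots,y_{n-1}$. A semialgebraic set
has the same dimension as its Zariski closure \cite[Section 2.8]{BCR}. The
closure of this manifold is therefore a variety of dimension $n-5$ inside the
algebraic set $\Sing(t\cc)\cap\PP^{n-1}$. Finally, as $t\to0$ the point $\xi(t)$
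tends to $(0,\bar y)$, which vanishes precisely in the positions $I$. For $n=5$,
the ten pairs thus give ten different points.
\end{proof}

\section{The Characteristic Variety in Dimension Five}\label{Sec-Five}

In this section, we take $n=5$ and count the points of $\Sing(t\cc)\cap\PP^4$.
Call $(I,x,y)$ a {\it limit solution} if $2\le|I|\le4$, $y\ne0$, and
$$\rank M_I(x,y)\le|I|-2.$$
We identify $(I,x,y)$ with $(I,\lambda x,\lambda y)$ for $\lambda\ne0$. The first
lemma shows that every singular point comes from a limit solution.

\begin{lemma}\label{Lemma-Compact}
Let $t_\nu>0$ tend to zero and let $\xi^\nu\in\Sing(t_\nu\cc)$ be unit vectors.
Then along a subsequence, $(\xi^\nu_I/t_\nu,\xi^\nu_J)\to(x,y)$ for some limit
solution $(I,x,y)$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which $\xi^\nu$ converges and each $\xi_i^\nu/t_\nu$
has a limit $x_i\in[-\infty,\infty]$. Let $I$ be the set of $i$ for which $x_i$
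is finite. Then $\xi^\nu\to(0,y)$ with $|y|=1$, so $|I|\le4$. Divide the $i$th
row of $P(\xi^\nu,t_\nu\cc)$ by $t_\nu$ if $i\in I$, and by $\xi_i^\nu$ if
$i\in J$. The resulting matrices have rank at most $3$ and converge to
$$\begin{pmatrix}M_I(x,y)&B_{IJ}(0,y)\\0&\mathrm{Id}_J\end{pmatrix}.$$
Hence $\rank M_I(x,y)\le3-|J|=|I|-2$, which also forces $|I|\ge2$.
\end{proof}

By (\ref{limit}), the diagonal of $M_I$ can be chosen freely through $x$. For
$|I|=4$ we therefore need the following fact from linear algebra.

\begin{lemma}\label{Lemma-Four}
There is a nonzero homogeneous polynomial $R$ in the off-diagonal entries
$m=(m_{ij})_{i\ne j}$ of a real $4\times4$ matrix with the following property.
Where $R(m)\ne0$, the number of real diagonals which give the matrix rank at most
two is zero or two. This number is locally constant, and the diagonals are locally
analytic functions of $m$.
\end{lemma}

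\begin{proof}
Let $d_1,\ldots,d_4$ be the diagonal, and write the matrix in $2\times2$ blocks as
$\left(\begin{smallmatrix}A&E\\F&D\end{smallmatrix}\right)$. Assume that $E$ and
$F$ are invertible. The rank is at most two if and only if $F=DE^{-1}A$, that is,
$$\delta=\det A\ne0\quad\text{and}\quad \delta D=F\adj(A)E.$$
The diagonal entries of the last equation determine $d_3$ and $d_4$. Its
off-diagonal entries are
\begin{align*}
m_{32}m_{24}\,d_1+m_{31}m_{14}\,d_2
&=m_{34}\,\delta+m_{31}m_{12}m_{24}+m_{32}m_{21}m_{14},\\
m_{42}m_{23}\,d_1+m_{41}m_{13}\,d_2
&=m_{43}\,\delta+m_{41}m_{12}m_{23}+m_{42}m_{21}m_{13}.
\end{align*}
Let $\Delta$ be the determinant of this linear system for $d_1,d_2$. If
$\Delta\ne0$, its solution is $d_i=(u_i\delta+v_i)/\Delta$, where $u_i,v_i$ are
homogeneous polynomials in $m$ of degrees $3$ and $5$. The remaining equation
$\delta=d_1d_2-m_{12}m_{21}$ becomes $q(\delta)=0$, where
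$$q(\delta)=(u_1\delta+v_1)(u_2\delta+v_2)-\Delta^2(\delta+m_{12}m_{21})
=q_2\delta^2+q_1\delta+q_0.$$
Set
$$R=\det E\cdot\det F\cdot\Delta\cdot q_0q_2\,(q_1^2-4q_0q_2).$$
Where $R\ne0$, the quadratic $q$ has simple nonzero roots, and its real roots
correspond bijectively and analytically to the required diagonals. To see that
$R$ is not identically zero, take $m_{14}=m_{23}=m_{31}=m_{42}=0$ and all other
$m_{ij}=1$. Then $\det E=-\det F=\Delta=1$ and $q(\delta)=\delta^2-\delta-1$.
\end{proof}

We now state the generic conditions. For a triple $I=\{i,j,l\}$, define a binary
cubic form in $y\in\R^J$ by
$$\varphi_I(y)=(b_{ij}b_{jl}b_{li}-b_{ji}b_{lj}b_{il})(0,y).$$
We require:
\begin{itemize}
\item[(i)] condition (\ref{cond-pair}) holds for every pair;
\item[(ii)] each $\varphi_I$ has three distinct complex projective roots, at which
neither component of $y$ and none of the six forms $b_{ij}(0,y),\ldots,b_{il}(0,y)$
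appearing in $\varphi_I$ vanishes;
\item[(iii)] for each $k$, the array $m^k=(c_i^{kj})$, indexed by distinct
$i,j\ne k$, satisfies $R(m^k)\ne0$.
\end{itemize}
Condition (ii) is the nonvanishing of a discriminant and of several resultants,
all homogeneous in $\cc$. These are nonzero polynomials: the six forms have
independent coefficients, and for $J=\{4,5\}$ we may take three of them to be
$y_4$ and three to be $y_5$, so that $\varphi_I=y_4^3-y_5^3$. Likewise the twelve
entries of $m^k$ are independent parameters. Thus (i)--(iii) form a generic
condition.

Let $\alpha$ and $\gamma$ be the numbers of triples $I$ for which $\varphi_I$ has
one and three real roots, respectively. Let $\beta$ be the number of $k$ for which
$m^k$ admits two diagonals in Lemma \ref{Lemma-Four}. Then $\alpha+\gamma=10$ and
$\beta\le5$.

\begin{theorem}\label{Thm-Five}
Let $n=5$ and suppose that $\cc$ satisfies {\rm(i)--(iii)}. Then for all
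sufficiently small $t>0$, the set $\Sing(t\cc)\cap\PP^4$ consists of exactly
$10+\alpha+2\beta+3\gamma$ points.
\end{theorem}

\begin{proof}
We list the limit solutions, relabeling the indices so that
$I=\{1,\ldots,|I|\}$. At each of them no component of $y$ will vanish. Hence
$S_I$ is defined nearby, and we can normalize $y_5=1$, which leaves four unknowns.
In each case we write the condition
\begin{equation}\label{rank}
\rank S_I(x,y,t)\le|I|-2
\end{equation}
locally as four analytic equations whose Jacobian at $t=0$ is invertible. Note
that at $t=0$ we have $s_{ii}=x_i+b_{ii}(0,y)$, while the off-diagonal entries of
$S_I$ do not depend on $x$.\medskip

{\it Case 1. $|I|=2$.} The equations are $S_I=0$. The first paragraph of the
proof of Theorem \ref{Thm-High} shows that there is exactly one limit solution,
that $y_3y_4y_5\ne0$ there, and that the Jacobian is invertible. The ten pairs
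give $10$ limit solutions.\medskip

{\it Case 2. $|I|=3$.} Every $3\times3$ matrix of rank at most one satisfies
\begin{equation}\label{cubic}
s_{12}s_{23}s_{31}-s_{21}s_{32}s_{13}=0.
\end{equation}
So a limit solution has $\varphi_I(y)=0$, and by (ii) the components of $y$ and
the off-diagonal entries of $M_I$ are nonzero. A matrix with nonzero off-diagonal
entries has rank one exactly when the four $2\times2$ minors containing $s_{12}$
vanish. This is equivalent to (\ref{cubic}) together with
$$s_{11}=\frac{s_{31}s_{12}}{s_{32}},\qquad
s_{22}=\frac{s_{23}s_{12}}{s_{13}},\qquad
s_{33}=\frac{s_{32}s_{13}}{s_{12}}.$$
Hence each real root of $\varphi_I$ gives exactly one limit solution. The Jacobian
in $(x_1,x_2,x_3,y_4)$ is triangular, with diagonal entries
$1,1,1,\partial\varphi_I/\partial y_4$. It is invertible because the root is
simple. The ten triples give $\alpha+3\gamma$ limit solutions.\medskip

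{\it Case 3. $|I|=4$.} Here $y=y_5=1$, and the off-diagonal part of $M_I$ is the
array $m^k$ with $k=5$. By (iii) and Lemma \ref{Lemma-Four}, there are zero or two
limit solutions. Near each of them, (\ref{rank}) says that each $s_{ii}$ equals an
analytic function of the off-diagonal entries of $S_I$. The Jacobian in $x$ is the
identity. The five quadruples give $2\beta$ limit solutions.\medskip

By the implicit function theorem, each limit solution has a fixed neighborhood in
which (\ref{rank}) has exactly one solution $(x(t),y(t))$ for small $t$, and this
solution tends to the limit solution as $t\to0$. By Lemma \ref{Lemma-Schur}, the
point $[tx(t),y(t)]$ lies in $\Sing(t\cc)\cap\PP^4$. These points are distinct for
small $t>0$. Indeed, those with different $I$ have limits with different sets of
vanishing coordinates, and those with the same $I$ have different $(x(t),y(t))$.

Suppose that there were an additional point for each $t_\nu$ in a sequence tending
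to zero. By Lemma \ref{Lemma-Compact}, a subsequence of these points, written in
the variables $(x,y)$ and normalized, would enter one of the above neighborhoods.
By Lemma \ref{Lemma-Schur} it would solve (\ref{rank}) there, contradicting
uniqueness.
\end{proof}

Theorems \ref{Thm-High} and \ref{Thm-Five} together prove Theorem \ref{main}. The
last proof also locates the singular points. As $t\to0$ they tend to the points
$[0,y]$ of the three cases. A coordinate point of $\PP^4$ is such a limit exactly
when the corresponding quadratic $q$ has real roots, and it is then the limit of
two singular points.

\begin{remark}
As in \cite{HK}, the bound on $t$ depends on $\cc$. Adjoining $\cc$ as a further
variable in (\ref{chart}) shows that the bound in Theorem \ref{Thm-High} is uniform
on compact sets of parameters satisfying (\ref{cond-pair}). We make no claim about
the conjecture of Bryant, Griffiths and Yang for arbitrary parameters.
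\end{remark}

\end{document}
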